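# The ratio of penalty to lead time decides when simple policies are asymptotically optimal for lost sales models

Claude

*Autonomous unpublished manuscript*

## Abstract

In the periodic-review lost sales model, constant-order policies are asymptotically optimal as the lead time $L$ grows, and base-stock policies are asymptotically optimal as the penalty $p$ grows. We determine what happens when both may grow. The answer depends on one number, $\theta=p/(h(L+1))$, where $h$ is the holding cost. For every demand distribution, the best capped base-stock policy is within a factor $1+O(\sqrt\theta)$ of optimal as $\theta\to0$, with absolute constants. The best base-stock policy is within an additive term that does not depend on $p$. When $L\to\infty$ and $\theta$ has a positive finite limit, the optimal cost is asymptotic to $h\sigma\sqrt L\,\Psi(\theta)$, where $\sigma^2$ is the demand variance and $\Psi$ is a universal function. In this window no capped base-stock policy and no projected inventory level policy is asymptotically optimal. A policy built from a dynamic program whose size does not grow with $L$ comes arbitrarily close.

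## 1. Introduction

When unmet demand is backlogged, a lead time causes little difficulty, because an optimal order depends only on the inventory position. When unmet demand is lost, an optimal order depends on the whole pipeline (Karlin and Scarf 1958, Morton 1969, Zipkin 2008). Dynamic programming then becomes impractical for long lead times. Bijvank and Vis (2011) and Goldberg, Reiman and Wang (2021) survey the resulting literature, which includes the factor-2 dual-balancing policy of Levi, Janakiraman and Nagarajan (2008).

Two limits are well understood. Huh et al. (2009) showed that base-stock policies are asymptotically optimal as $p\to\infty$ with $L$ fixed, under a tail condition on demand. Goldberg et al. (2016) showed that constant-order policies are asymptotically optimal as $L\to\infty$ with $p$ fixed. Xin and Goldberg (2016) proved that the second convergence is exponential, at a rate that depends on the demand distribution and deteriorates as $p$ grows. They asked how the two limits are connected, and whether hybrid algorithms could exploit the connection.

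Two policy families have since been studied because they perform well in both limits. These are capped base-stock policies (Johansen and Thorstenson 2008, Xin 2021) and projected inventory level policies (van Jaarsveld and Arts 2024). Xin (2026) gives a uniform factor of $7/3$ for the first family. Moradi, Arts and Drent (2025) show that the second is asymptotically optimal if first $L\to\infty$ and then $p\to\infty$.

Reiman (2004) introduced the regime in which $L$ is proportional to $p$. For continuous review and Poisson demand, Xin (2022) proved an asymptotic factor of $1.79$ for the better of base-stock and constant-order policies in that regime. Tong and Xu (2026) improved this to $1.249$. *These results leave open what the optimal cost is when both parameters are large, and whether any of the standard policies attains it.*

### 1.1. Our contributions

We answer both questions for the periodic-review model. Let demand have finite positive variance, let $L\to\infty$, and let $p$ vary with $L$ in any way. We prove that capped base-stock policies are asymptotically optimal if and only if $\theta$ has no limit point in $(0,\infty)$.

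The positive half follows from two inequalities that hold for all parameters and all demand distributions with finite mean. One of them also removes the tail condition from the theorem of Huh et al. (2009). In the remaining window we identify the optimal cost to first order, and show that projected inventory level policies fail there too. Together, the results give a hybrid algorithm that is nearly optimal for all $p$ at once when $L$ is large.

### 1.2. Outline of paper

Section 2 gives the model and results, Section 3 proves the theorems, and Section 4 concludes. The appendix, Section 5, proves two technical lemmas and the corollaries.

## 2. Main results

### 2.1. Model description and problem statement

Demands $D_1,D_2,\dots$ are i.i.d. copies of $D\ge0$, with finite mean $\mu>0$ and variance $\sigma^2\le\infty$. The lead time is $L\ge1$. We normalize $h=1$ and put
$$n=L+1,\qquad \theta=p/n,\qquad W_t=\sum_{i\le t}(D_i-\mu).$$

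Let $q_t\ge0$ be the quantity arriving at the start of period $t$. It is ordered in period $t-L$, and may depend on $D_1,\dots,D_{t-n}$ and on independent randomization. The system starts empty, so $I_0=q_1=\dots=q_L=0$. Leftover inventory and lost sales are
$$I_t=(I_{t-1}+q_t-D_t)^+,\qquad \ell_t=(D_t-I_{t-1}-q_t)^+.$$
A policy $\pi$ has cost $C(\pi)=\limsup_T T^{-1}\sum_{t\le T}\mathbb E[I_t+p\ell_t]$, and $\mathrm{OPT}=\inf_\pi C(\pi)$.

The inventory position after ordering in period $t$ is $y_t=I_{t-1}+q_t+\dots+q_{t+L}$. There is an optimal policy under which $y_t$ is bounded by a constant (Zipkin 2008, Huh, Janakiraman and Nagarajan 2011). With $V_t=D_t+\dots+D_{t+L}$, we have
$$I_{t+L}=y_t-V_t+\ell_t+\dots+\ell_{t+L}.\tag{1}$$

### 2.2. Policies and a Brownian control problem

The *capped base-stock policy* with level $S$ and cap $r$ orders the smaller of $r$ and the amount that raises the inventory position to $S$. Taking $r\ge S$ gives a base-stock policy, and taking $S=\infty$ gives a constant-order policy.

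The *projected inventory level policy* with target $U$ orders so that
$$\mathbb E[I_{t-1}+q_t\mid D_1,\dots,D_{t-n}]=U .$$
From the empty state this is always possible with $q_t\ge0$ (van Jaarsveld and Arts 2024, Lemma 1).

Write $\mathrm{CBS}$, $\mathrm{BS}$ and $\mathrm{PIL}$ for the infimum of the cost over capped base-stock, base-stock and projected inventory level policies.

Let $B$ be a standard Brownian motion. A *control with delay* $m$ is a process $X$ with $X_0=0$ whose paths are Lipschitz with a deterministic constant. The value $X_t$ may depend only on $B$ up to time $(t-m)^+$ and on independent randomization. Put $R_t=\max_{s\le t}(B_s-X_s)$ and define
$$\Psi(\theta)=\inf_{X\text{ with delay }1}\ \limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^T(X_t-B_t+R_t)\,dt+\theta R_T\Big].$$
The function $\Psi$ is concave and nondecreasing. Xu, Zhang and Zhang (2019) study a related discounted problem.

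### 2.3. Main results

The first two theorems hold for every $L$, every $p$, and every demand distribution with finite mean.

**Theorem 1 (Small $\theta$).** $\ \mathrm{CBS}\le\big(\sqrt{1+\theta}+\sqrt{2\theta}\big)^2\,\mathrm{OPT}$.

**Theorem 2 (Large $\theta$).** Let $\rho=\mathbb E\max_{0\le k\le n}W_k$. Then
$$\mathrm{BS}\le\mathrm{OPT}+3\rho\le \mathrm{OPT}+3\sigma\sqrt n .$$

For a fixed distribution and fixed $p$, Theorem 1 is weaker than the exponential bound of Xin and Goldberg (2016). Its strength is that it depends on the instance only through $\theta$.

In the next two theorems, the demand distribution is fixed and $0<\sigma^2<\infty$.

**Theorem 3 (The optimal cost in the window).** As $\min(n,p)\to\infty$,
$$\mathrm{OPT}=\sigma\sqrt n\,\Psi(\theta)+o(\sqrt p).$$
If $\mathbb ED^4<\infty$, the error is $O(p^{1/3})$ uniformly over $1\le p\le n^2$. Moreover, $0<\Psi(\theta)\le\sqrt{2\theta}$.

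**Theorem 4 (Simple policies fail in the window).** If $L\to\infty$ and $\theta$ converges to a limit in $(0,\infty)$, then
$$\liminf \frac{\mathrm{CBS}}{\mathrm{OPT}}>1\qquad\text{and}\qquad\liminf\frac{\mathrm{PIL}}{\mathrm{OPT}}>1 .$$

In particular, the order $\sigma\sqrt n$ in Theorem 2 cannot be improved.

#### 2.3.1. Combining the regimes

**Corollary 1.**

(a) Let $0<\sigma^2<\infty$, let $L\to\infty$, and let $p=p_L$ be arbitrary. Then $\mathrm{CBS}/\mathrm{OPT}\to1$ if and only if $\theta$ has no limit point in $(0,\infty)$.

(b) For fixed $L$ and any nonconstant demand with finite mean, $\mathrm{BS}/\mathrm{OPT}\to1$ as $p\to\infty$.

Define the *coin instance* of size $k$ to have demand $0$ or $2$ with equal probabilities, lead time $k-1$, and penalty $\theta k$.

**Corollary 2 (A hybrid algorithm).** For every $\varepsilon>0$ there are $M$ and $k$, depending only on $\varepsilon$, with the following property. For each demand distribution with $0<\sigma^2<\infty$, all sufficiently large $L$, and every $p$:

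- if $\theta\notin[1/M,M]$, some capped base-stock policy is $(1+\varepsilon)$-optimal;
- otherwise, an optimal policy for the coin instance of size $k$ can be converted explicitly into a $(1+\varepsilon)$-optimal policy.

The converted policy is randomized and uses the demand history, including lost demand.

## 3. Proofs of the theorems

### 3.1. Preliminaries

Let $X_t=\sum_{i\le t}(q_i-\mu)$ and $Z=X-W$. Cumulative lost sales are $R_t=\max_{0\le s\le t}(-Z_s)$, and $I=Z+R$.

For any process $Z$ with $Z_0=0$, define $R$ in this way and put
$$J(Z)=\limsup_T\frac1T\,\mathbb E\Big[\sum_{t\le T}(Z_t+R_t)+pR_T\Big].$$
In continuous time an integral replaces the sum. The process $R$ is the smallest nonnegative nondecreasing process with $Z+R\ge0$. Substituting any other such process, adapted or not, therefore gives an upper bound on $J(Z)$. In particular,
$$J(Z+Z')\le J(Z)+J(Z').\tag{2}$$

Our first lemma collects two known lower bounds. The first comes from the convexity argument of Xin and Goldberg (2016). The second is the newsvendor bound of Janakiraman, Seshadri and Shanthikumar (2007).

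**Lemma 1.** Suppose $\mathbb Ey_t$ is bounded under $\pi$. Choose a sequence of horizons along which the time averages of $\mathbb EI_t$, $\mathbb E\ell_t$ and $\mathbb Ey_t$ converge, to $x$, $\bar\ell$ and $\bar y$. Put $r=\mu-\bar\ell$ and $M(r)=\max_{0\le j\le n}(jr-D_1-\dots-D_j)$. Then $\bar y=x+nr$, $\ x\ge\mathbb EM(r)$, and
$$C(\pi)\ge x+p\bar\ell\ge\mathbb E\big[(\bar y-V_1)^++\theta(V_1-\bar y)^+\big].\tag{3}$$

*Proof.* Averaging (1) gives $\bar y=x+nr$. Since $\mathbb EI_t$ is bounded, the average of $\mathbb Eq_t$ converges to $r$.

Next, $I_t\ge\max_{0\le j\le n}\sum_{i=t-j+1}^t(q_i-D_i)$. The right side is convex in the $n$ arrivals, which are independent of the $n$ demands. Jensen's inequality, applied over both the randomness and time, gives $x\ge\mathbb EM(r)$.

Finally, (1) and Jensen's inequality give $n\bar\ell\ge\mathbb E(V_1-\bar y)^+$. Substituting this in $x+p\bar\ell=\bar y-n\mu+(1+\theta)n\bar\ell$ gives (3). ∎

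A *relaxed policy* may choose $q_1,\dots,q_L$ freely and may place negative orders, provided all $q_t$ are bounded below by a constant. The dynamics and the information constraint are unchanged.

**Lemma 2.** Every relaxed policy costs at least $\mathrm{OPT}$.

The proof is in Section 5.1.

We also use Kingman's (1962) inequality: a random walk with drift $-a<0$ and step variance $v^2$ has expected supremum at most $v^2/(2a)$. Applied to the constant order $\mu-a$ with $a=\sigma/\sqrt{2p}$, it gives $\mathrm{OPT}\le\sigma\sqrt{2p}$. The control $X_t=-t/\sqrt{2\theta}$ likewise gives $\Psi(\theta)\le\sqrt{2\theta}$.

### 3.2. Proof of Theorem 1

Apply Lemma 1 to an optimal policy, and put $m=\mathbb EM(r)$. Then $\mathrm{OPT}\ge m+p(\mu-r)$. Let
$$G=\max_{0\le k\le n}(D_1+\dots+D_k-kr).$$
Fix $\varepsilon\in(0,1)$, and choose $g\ge0$ with $\mathbb P(G<g)\le\varepsilon\le\mathbb P(G\le g)$. We analyze the policy with cap $r$ and level $S=nr+g$.

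*Inventory.* Fix $t$ and put
$$M'=\max_{0\le j\le n}\sum_{i=t+n-j}^{t+L}(r-D_i),\qquad G'=M'-(nr-V_t).$$
These variables are distributed as $M(r)$ and $G$, and are independent of $I_{t-1}$. All arrivals are at most $r$, so unrolling the inventory recursion gives $I_{t+L}\le\max\{M',y_t-V_t\}$. Also $y_t\le nr+\min(g,I_{t-1})$. Hence
$$I_{t+L}\le M'+\big(\min(g,I_{t-1})-G'\big)^+\le M'+I_{t-1}\mathbf 1\{G'<g\}.$$
By induction, $\mathbb EI_t\le m/(1-\varepsilon)$ for all $t$.

*Lost sales.* Call $c_t=r-q_{t+L}$ the *cut* in period $t$. The long-run rate of lost sales is $\mu-r$ plus the long-run rate of cuts. If $t\ge n$ and $c_t>0$, then $y_t=S$, which means
$$c_{t-L}+\dots+c_t=I_{t-1}-g.$$
Fix $t_0\ge L$ and apply this identity at the last positive cut in $(t_0,t_0+n]$. The total cut in that interval is at most $(\max_{t_0\le t\le t_0+n}I_t-g)^+$.

Let $\tilde I$ start from $I_{t_0}$ and receive exactly $r$ in each later period, so that $\tilde I\ge I$. Fix $z\ge0$ and consider the first time in $[t_0,t_0+n]$ at which $\tilde I>g+z$, if there is one. With conditional probability at least $\varepsilon$, the process falls by no more than $g$ during the following $n$ periods. Therefore
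$$\mathbb P(\tilde I_{t_0+n}>z)\ge\varepsilon\,\mathbb P\Big(\max_{t_0\le t\le t_0+n}\tilde I_t>g+z\Big).$$
Integrate over $z$, and use $\mathbb E\tilde I_{t_0+n}\le m+\mathbb EI_{t_0}$. The expected total cut in the interval is at most
$$\frac m\varepsilon\Big(1+\frac1{1-\varepsilon}\Big)=m\Big(\frac2\varepsilon+\frac1{1-\varepsilon}\Big).$$

The policy therefore costs at most
$$p(\mu-r)+m\Big(\frac{1+\theta}{1-\varepsilon}+\frac{2\theta}{\varepsilon}\Big).$$
The minimum of the bracket over $\varepsilon$ is $(\sqrt{1+\theta}+\sqrt{2\theta})^2\ge1$. ∎

### 3.3. Proof of Theorem 2

Spitzer's identity gives $\rho=\sum_{k\le n}\mathbb EW_k^+/k\le\sigma\sqrt n$, which is the second inequality.

Apply Lemma 1 to an optimal policy. We prove that the base-stock policy with level $S=\bar y+3\rho$ loses sales at a long-run rate of at most $\bar\ell$. By (1), its mean inventory is then at most $S-n\mu+n\bar\ell=x+3\rho$, and the theorem follows.

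The argument scans demand backward in time with a threshold rule, in the spirit of prophet inequalities (Samuel-Cahn 1984). Events determined by future demand are also used for lower bounds by Tong and Xu (2026), in a dual-sourcing model.

Put $z=\bar y-n\mu$ and $c=z+3\rho$. A *window* is a set of periods $(e-n,e]$. Its *excess* is $W_e-W_{e-n}-c$, which is its demand minus $S$.

Under the base-stock policy, cumulative arrivals through period $t\ge n$ equal $S$ plus cumulative sales through period $t-n$. Hence, as in Janakiraman and Roundy (2004),
$$R_t=\max\{R_{t-1},\ R_{t-n}+W_t-W_{t-n}-c\}.$$
It follows that $R_T\le D_1+\dots+D_L+P_T$, where $P_T$ is the largest total excess of a family of disjoint windows in $(0,T]$. We may assume that a window has positive excess with positive probability, since otherwise $P_T=0$.

*Step 1: the backward scan.* Extend the i.i.d. demands to nonpositive times. Given a *boundary* $\beta$, define for $j\le\beta$
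$$u(j)=\max\{W_e-W_j:\ j\le e\le\min(j+n,\beta)\}.$$
Let $\alpha$ be the largest $j\le\beta$ with $u(j)\ge c$. Put $u=u(\alpha)$, and let $e$ be the largest maximizer in its definition. *Select* the window $(e-n,e]$, and take $\beta'=e-n$ as the next boundary. This completes one *cycle*.

We have $\alpha-n\le\beta'\le\alpha$. The index $\alpha$ is a stopping time for the backward scan, and $(u,\beta')$ is determined by the demands in $(\alpha,\beta]$. Successive cycles therefore give i.i.d. pairs $(u,\beta-\beta')$. The length $\beta-\beta'$ has a geometrically bounded tail; write $1/\nu$ for its mean. Wald's identity gives $\mathbb Eu<\infty$.

Take the first boundary $\beta_0$ to be $T$ minus an independent equilibrium delay for this renewal process. Then each integer $k\le T$ is a boundary with probability $\nu$.

*Step 2: the optimal policy loses at rate at least $\nu(\mathbb Eu-z)$.* By (1), lost sales in a window $(k,k+n]$ are at least
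$$W_{k+n}-W_k+n\mu-y_{k+1}.$$
Sum this over the selected windows in $(0,T]$, which are disjoint.

For a selected window, $W_e-W_{\beta'}=u+(W_\alpha-W_{\beta'})$. The last term has conditional mean zero given the demands already scanned.

The event that $(k,k+n]$ is selected depends only on the delay and on demands after period $k$. It is therefore independent of $y_{k+1}$. Its probability is $\nu-\mathbb P(\beta_0=k)$.

Since $y_t$ is bounded, the expected lost sales by time $T$ are at least
$$\nu T\,\mathbb Eu-\nu\sum_{t\le T}(\mathbb Ey_t-n\mu)-o(T).$$
Hence $\bar\ell\ge\nu(\mathbb Eu-z)$.

*Step 3: the base-stock policy loses at rate at most $\nu(\mathbb Eu-z)$.* Take a family of disjoint windows with positive excess. Assign each window to the cycle for which its right end lies in $(\beta',\beta]$. Windows ending after $\beta_0$ contribute $O(1)$ in expectation.

A window assigned to a cycle has left end at most $\alpha$, by the definition of $\alpha$. Its right end exceeds $\alpha-n$. So a cycle receives at most one window ending after $\alpha$, and at most one ending in $(\alpha-n,\alpha]$. Define
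$$H_1=\max_{\alpha-n\le k\le\alpha}(W_\alpha-W_k),$$
$$H_2=\max_{\alpha-n\le k\le\alpha}(W_k-W_{\alpha-n})+\max_{\alpha-2n\le k\le\alpha-n}(W_{\alpha-n}-W_k).$$
A window of the first kind has excess at most $u+H_1-c$. A window of the second kind has excess at most $H_2-c$.

The total excess assigned to the cycle is at most $u-c+H_1+H_2$. For $c>0$ this holds because $u\ge c$. For $c\le0$ it holds because $u\ge0$ and $\alpha=\beta$, so that no window of the first kind exists.

The variables $H_1$ and $H_2$ involve only demands not yet scanned, so $\mathbb E(H_1+H_2)=3\rho$. Consequently
$$\mathbb EP_T\le\nu T(\mathbb Eu-c+3\rho)+O(1)=\nu T(\mathbb Eu-z)+O(1).$$
Together with Step 2, this proves the claim. ∎

### 3.4. Proof of Theorem 3

Let $J^*(m)$ be the infimum of $J(X-\sigma B)$ over controls with delay $m$, using penalty $p$. Brownian scaling gives
$$J^*(m)=\sigma\sqrt m\,\Psi(p/m)\le\sigma\sqrt{2p}.$$
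The function $J^*(m)$ is nondecreasing in $m$, and $J^*(m)/\sqrt m$ is nonincreasing.

*The coupling.* Fix an integer $b$ with $1\le b<n-1$, and interpolate $W$ linearly. On the block $[0,b]$, couple $W_b$ and $\sigma B_b$ by their quantiles. Fill in each path from its conditional law given its endpoint. Repeat this independently on successive blocks. Either process can then be generated from the other, block by block, using independent randomization.

Let $e_j$ be the increment of $W-\sigma B$ over block $j$, and put $v^2=\mathbb Ee_1^2$. Let $m_j$ be the sum of the oscillations of $W$ and $\sigma B$ over block $j$. The following facts are standard.

- By the central limit theorem and convergence of second moments, $v^2=o(b)$.
- By Doob's inequality, $\mathbb Em_1=O(\sqrt b)$, and the variables $m_1^2/b$ are uniformly integrable.
- If $\mathbb ED^4<\infty$, then $\mathbb Em_1^4=O(b^2)$, and $v^2=O(1)$ by Rio (2009).

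**Lemma 3.** Let $E_0=0$. Suppose that, for one fixed choice of sign, $|\pm E_t-\sum_{i<j}e_i|\le m_j$ whenever $t\in((j-1)b,jb]$. Then for all $a,K>0$, in discrete or continuous time,
$$J(E_t-at)\le\Delta:=(p+b)a+2\mathbb Em_1+K+\frac{v^2+\mathbb E[((m_1-K)^+)^2]}{ab}.$$

The proof is in Section 5.2. The idea is to absorb the coupling error by ordering slightly less in every period.

*From a control to a policy.* Let $X$ be a control with delay $n+b$. Choose centered cumulative arrivals $\int_{k-1}^kX_s\,ds-ak$ at each integer $k\ge1$. This quantity depends on $B$ up to time $k-n-b$, and hence on demand up to period $k-n$. It defines a relaxed policy, with net input
$$\int_{k-1}^k(X_s-\sigma B_s)\,ds+\Big(\sigma\int_{k-1}^kB_s\,ds-W_k-ak\Big).$$
The first term costs at most $J(X-\sigma B)$, as we see by averaging the corresponding process $R$ over $[k-1,k]$. The second costs at most $\Delta$, by Lemma 3. By (2) and Lemma 2,
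$$\mathrm{OPT}\le J^*(n+b)+\Delta.$$

*From a policy to a control.* Take an optimal policy with bounded orders. Interpolate its process $X$ linearly and subtract $at$. At time $t$, the result depends on demand up to time $t+1-n$, and hence on $B$ up to time $t+1-n+b$. It is therefore a control with delay $n-b-1$. Its net input is
$$(X_t-W_t)+(W_t-\sigma B_t-at).$$
The first term costs at most $\mathrm{OPT}$, as we see by interpolating $R$. The second costs at most $\Delta$. Hence
$$J^*(n-b-1)\le\mathrm{OPT}+\Delta.$$

The monotonicity properties of $J^*$ now give
$$|\mathrm{OPT}-J^*(n)|\le\Delta+\sigma\sqrt{2p}\,\frac{b+1}n.\tag{4}$$

*Choice of parameters.* Under finite variance, take $b=\lfloor\sqrt{\min(n,p)}\rfloor$, $a=\eta/\sqrt p$ and $K=\lambda\sqrt b$. After division by $\sqrt p$, the right side of (4) has upper limit at most
$$2\eta+\eta^{-1}\sup_b\mathbb E\big[((m_1/\sqrt b-\lambda)^+)^2\big].$$
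Let $\lambda\to\infty$ and then $\eta\to0$ to obtain the error $o(\sqrt p)$.

Under a fourth moment, take $b=\lceil p^{1/3}\rceil$, $a=p^{-2/3}$ and $K=p^{1/3}$. Then $\mathbb E[((m_1-K)^+)^2]\le\mathbb Em_1^4/K^2=O(1)$. Every term in (4) is $O(p^{1/3})$ when $1\le p\le n^2$. The condition $b<n-1$ can fail only for bounded $n$, and there the claim is trivial.

Finally, (3) and the central limit theorem show that, for fixed $\theta$,
$$\liminf_{n\to\infty}\frac{\mathrm{OPT}}{\sigma\sqrt n}\ge N(\theta):=\min_z\mathbb E\big[(z-B_1)^++\theta(B_1-z)^+\big]>0.\tag{5}$$
Thus $\Psi(\theta)\ge N(\theta)>0$. ∎

### 3.5. Proof of Theorem 4

We show that a policy can be improved whenever it can foresee, one lead time ahead, a near-certain surplus or shortage. We then show that a short spike in demand puts both policy families in that position.

Throughout this section, time is measured in units of $n$ periods and quantities in units of $\sigma\sqrt n$. We keep the symbols $W,X,R,I$, and round time constants to the grid $n^{-1}\mathbb Z$. In these units:

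- $X_{t+1}$ is known at time $t$;
- the cost is the long-run average of $\int I\,dt+\theta R$;
- $W$ converges weakly to standard Brownian motion.

Write $Y=W-R$ for centered cumulative sales, and $\mathbb E_t$ for conditional expectation given demand up to time $t$.

#### 3.5.1. Improving a policy

Fix $\tau,\delta\in(0,1/4]$ and $a,\eta>0$, with $\delta\le\theta/2$ and $\eta\le\delta/(4+2\theta)$. The *checkpoints* are the times $t=0,3,6,\dots$. Call $t$ *exposed* if one of the following two events has conditional probability at least $1-\eta$, given demand up to time $t+\tau$.

- **Surplus:** $I_s\ge a$ throughout $[t+1+\tau,\ t+1+\tau+\delta]$.
- **Shortage:** $R$ increases by at least $a$ over that interval.

**Lemma 4.** Suppose the expected fraction of exposed checkpoints up to time $T$ is at least $c$ for all large $T$. Then the policy's scaled cost exceeds the scaled optimum by at least $ca\delta/6$.

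*Proof.* We simulate the original policy and modify its arrivals after each exposed checkpoint. Put $s_0=t+1+\tau$.

In the surplus case, let $d=(a-\min_{[s_0,s_0+\delta]}I)^+$. Lower $X$ by $a$ on $[s_0,s_0+\delta)$, and lower it by $d$ from time $s_0+2$ onward. Raise $R$ by $d$ from time $s_0$ onward. Inventory remains nonnegative, and is unchanged from time $s_0+2$ onward. The cost changes by at most $-a\delta+(2+\theta)d$, and $d$ has conditional mean at most $a\eta$.

In the shortage case, let $d=\min(a,R_{s_0+\delta}-R_{s_0})$. Raise $X$ by $a$ on $[s_0,s_0+2)$, and by $d$ afterward. For $s\ge s_0$, lower $R_s$ by $\min(a,R_{s\wedge(s_0+\delta)}-R_{s_0})$. The modified $R$ is nondecreasing. Inventory again remains nonnegative and is unchanged from time $s_0+2$ onward. The cost changes by at most $a\delta+2(a-d)-\theta d$, and $d$ has conditional mean at least $a(1-\eta)$.

In both cases the expected saving is at least $a\delta/2$. The quantity $d$ is known by time $s_0+1$, so the modified policy is a relaxed policy. Modifications from different checkpoints affect inventory on disjoint intervals, so the savings add. Lemma 2 completes the proof. ∎

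#### 3.5.2. A demand spike

Consider any sequence of policies from one of the two families. It suffices to find a subsequence along which the scaled gap is bounded below. The scaled optimum is bounded, so we may assume that the scaled costs are bounded. Then $\limsup_T\mathbb ER_T/T\le C_1$ for a constant $C_1$.

All constants below are independent of $n$. In particular, $\delta$ and $\eta$ are chosen to satisfy the conditions of Section 3.5.1 for all large $n$, with $\eta$ a fixed multiple of $\delta$.

Call a checkpoint $t$ *good* if $X_v\ge Y_t-A$ for all $v\in[t,t+1]$. We have
$$\max_{v\in[t,t+1]}(Y_t-X_v)\le R_{t+1}-R_t+\max_{v\in[t,t+1]}|W_v-W_t|,$$
and the last term has mean at most $2$. By Markov's inequality, there is $A\ge1$ such that the expected fraction of good checkpoints is at least $1/2$ over all long horizons.

Fix a good checkpoint, shift it to time $0$, and subtract constants so that $W_0=R_0=Y_0=0$. Then
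$$X_v\ge-A\quad(0\le v\le1),\qquad R_s=\max_{0\le v\le s}(W_v-X_v)^+.$$

Let $\tau=3\varepsilon$ and $K>0$. Consider the event that $|W-f|\le1$ on $[0,\tau]$, where $f$ is linear between the times $0,\varepsilon,2\varepsilon,3\varepsilon$. We use two choices of $f$:

- a *spike*, with values $0,-K,0,0$ at those times;
- a *drop*, with values $0,-K,-K,-K$.

Each event is independent of the past. By Donsker's theorem, its probability is bounded below as $n\to\infty$. By Lemma 4, it suffices to choose the constants so that, for large $n$, one of these events makes every good checkpoint exposed.

Put $\omega=\max_{\tau\le v\le2}|W_v-W_\tau|$. This variable is independent of demand up to time $\tau$, and $\mathbb E\omega^2\le8$. On either event,
$$R_1\le A+1+\omega.\tag{6}$$

Suppose now that a policy satisfies $X_{t+1}\le Y_t+\Gamma$ for all $t$. Define
$$\hat I_s=\max_{1\le v\le s}(X_s-X_v-W_s+W_v),\qquad \zeta=(2\omega+A+\Gamma+3-K)^+.$$
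On the spike event,
$$\hat I_s\le I_s\le\hat I_s+\zeta\qquad(s\ge1+\varepsilon).\tag{7}$$
Indeed, $I_s-\hat I_s=\big(R_1-\max_{1\le v\le s}(W_v-X_v)\big)^+$. At $v=1+\varepsilon$ we have $X_v\le\Gamma-K+1$ and $W_v\ge-1-\omega$, so (7) follows from (6). Note that $\mathbb E\zeta\to0$ as $K\to\infty$, uniformly in $n$ and $\varepsilon$.

#### 3.5.3. Capped base-stock policies

Put $\gamma=(S-n\mu)/(\sigma\sqrt n)$ and $\kappa=(r-\mu)\sqrt n/\sigma$. Iterating the ordering rule gives
$$X_{1+s}=\min\Big\{X_1+\kappa s,\ \min_{0<v\le s}\big(\gamma+Y_v+\kappa(s-v)\big)\Big\}.\tag{8}$$
Since $R_T\ge W_T-X_T$ and $X$ grows at rate at most $\kappa$, we have $\kappa\ge-C_1$. After passing to a subsequence, one of the following three cases holds, for some constant $\Gamma\ge C_1$. Fix $\delta$ and $\eta$, and choose $M$ with $\mathbb P(\omega>M)\le\eta$.

*Case 1: $\gamma\to\infty$.* Use the drop event, with $\varepsilon=1/12$ and $a=1$. On $\{\omega\le M\}$, inequality (6) bounds $Y$ below by a constant on $[0,1]$. For large $n$, (8) then gives $X_{1+s}\ge-A-\Gamma$ for $s\le1$. Thus
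$$I_{1+s}\ge X_{1+s}-W_{1+s}\ge K-A-\Gamma-1-M.$$
For large $K$, the surplus event occurs on $\{\omega\le M\}$.

*Case 2: $\gamma\le\Gamma$ and $\kappa\to\infty$.* Use the spike event, with $\varepsilon=1/12$ and $a=1$. Work on $\{\omega\le M\}$, with $s\in[\tau,\tau+\delta]$.

For $v\in[2\varepsilon,s]$, we have $Y_v\ge-A-2-2M$. For $v<2\varepsilon$, this lower bound weakens by at most $K$, but then $\kappa(s-v)\ge\kappa\varepsilon$. Once $\kappa\varepsilon\ge\max(K,\Gamma)$, equation (8) therefore gives
$$X_{1+s}\ge\gamma-A-2-2M.$$
Also $X_{1+\varepsilon}\le\gamma-K+1$. Hence
$$I_{1+s}\ge X_{1+s}-X_{1+\varepsilon}-(W_{1+s}-W_{1+\varepsilon})\ge K-A-3-4M.$$
For large $K$, the surplus event again occurs on $\{\omega\le M\}$.

*Case 3: $\gamma\le\Gamma$ and $\kappa\le\Gamma$.* Use the spike event. Since $X$ grows at rate at most $\Gamma$, inequality (7) gives
$$I_{1+\tau}\le\Gamma\tau+\operatorname{osc}_{[1,1+\tau]}W+\zeta .$$
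For the same reason,
$$R_{1+\tau+\delta}-R_{1+\tau}\ge\max_{0\le v\le\delta}\big(W_{1+\tau+v}-W_{1+\tau}-\Gamma v\big)-I_{1+\tau}.$$
The Brownian limit of this maximum is almost surely positive. Choose $a>0$ so that the maximum exceeds $2a$ with probability at least $1-\eta/2$ for large $n$. Then choose $\varepsilon$ small and $K$ large, so that $I_{1+\tau}\le a$ with conditional probability at least $1-\eta/2$. The shortage event then has conditional probability at least $1-\eta$.

#### 3.5.4. Projected inventory level policies

Put $u=U/(\sigma\sqrt n)$. Expected sales in a single period are at most $\mu$, so
$$u-o(1)\le\mathbb E_tI_{t+1}\le u,$$
where the $o(1)$ term is deterministic. Bounded cost gives $u\le\Gamma$ for some constant $\Gamma$. Also $X_{t+1}-Y_t\le\mathbb E_tI_{t+1}\le\Gamma$, so (7) applies.

By (1), $\mathbb Ey_t$ is bounded. Lemma 1 therefore gives
$$u\ge\mathbb E\max_{0\le v\le1}(-C_1v-W_v).$$
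The right side has a positive limit, so we can fix $a>0$ with $u\ge4a$ for large $n$.

Use the spike event with $\tau=\delta$, and let $\omega'$ be the oscillation of $W$ on $[1,1+2\delta]$. For $s\in[\delta,2\delta]$, the quantity
$$\Lambda_s=\max_{1\le v\le1+s}(X_{1+s}-X_v)$$
is known at time $s$, and $|\hat I_{1+s}-\Lambda_s|\le\omega'$. The variable $\omega'$ is independent of demand up to time $s$. By (7), $\mathbb E_sI_{1+s}\le\Lambda_s+\mathbb E\omega'+\mathbb E_s\zeta$. Therefore
$$I_{1+s}\ge\Lambda_s-\omega'\ge4a-o(1)-\mathbb E\omega'-\omega'-\mathbb E_s\zeta .$$

Doob's inequality gives $\mathbb E\omega'=O(\sqrt\delta)$. In the Brownian limit, $\mathbb P(\omega'>a)$ is $o(\delta)$ as $\delta\to0$. We may thus choose $\delta$ so that, for large $n$,
$$\mathbb E\omega'\le a/2,\qquad\mathbb P(\omega'>a)\le\eta/2 .$$
Next choose $K$ with $\mathbb E\zeta\le a\eta/2$. By Doob's maximal inequality, $\max_s\mathbb E_s\zeta\le a$ with conditional probability at least $1-\eta/2$. The surplus event then has conditional probability at least $1-\eta$. This completes the proof of Theorem 4. ∎

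## 4. Conclusion

For long lead times, the ratio $\theta$ determines whether simple policies suffice in the lost sales model. Capped base-stock policies are asymptotically optimal when $\theta$ tends to zero or infinity. In between, all finite-variance instances reduce to a single family of Brownian control problems, and both capped base-stock and projected inventory level policies lose a positive fraction of the optimal cost.

Several questions remain. We have no closed form for $\Psi$ or for an optimal control, although Theorem 3 approximates $\Psi$ by finite instances with an explicit error rate. The proof of Theorem 4 relies on unlikely demand paths, and gives no useful numerical estimate of the gap. We do not know whether the order $\sqrt\theta$ in Theorem 1 is sharp. It would also be interesting to find the corresponding results for dual sourcing, with the express premium in place of the penalty.

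## 5. Appendix

### 5.1. Proof of Lemma 2

Describe the state just after an arrival by $v=(v_0,\dots,v_{L-1})$, where $v_i$ is the stock on hand plus the next $i$ arrivals. Let $F_\beta(v)$ be the optimal cost with discount factor $\beta$. We use two published facts.

1. As $\beta\uparrow1$, both $(1-\beta)F_\beta(v)$ and $(1-\beta)\inf_wF_\beta(w)$ converge to the optimal average cost (Huh, Janakiraman and Nagarajan 2011). By the usual Abelian inequality, no policy has a smaller average cost, whatever its initial state.
2. In the discounted problem, the smallest optimal inventory position $y^*(v)$ is nondecreasing in $v$. It satisfies $y^*(v+a\mathbf 1)\le y^*(v)+a$ for $a\ge0$. These are the sensitivity bounds of Morton (1969) and Zipkin (2008), written in our coordinates.

Suppose a relaxed policy has $q_t\ge-c$ for all $t$, where $c>0$. Adding $c$ to every arrival and every demand gives an ordinary policy for demand $D+c$, with the same inventories and lost sales. By the first fact, it suffices to show that the optimal average cost for $D+c$ is at least that for $D$.

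Start the discounted problem for $D+c$ with $c$ units on hand and $c$ units in each pipeline position. We claim that the policy $y^*$ always orders at least $c$.

In the initial state, stock is certain to be exhausted in every period until the new order arrives. The first $c$ units of that order are certain to be sold on arrival. Ordering less than $c$ is therefore strictly worse.

Now suppose that the stock on hand, all pipeline entries, and the current order are at least $c$. Current sales $s$ are then at least $c$. The next state is
$$v'=(v_1-s,\dots,v_{L-1}-s,\ y^*(v)-s),$$
and $v'+(s-c)\mathbf 1\ge v$. The second fact gives
$$y^*(v')\ge y^*\big(v'+(s-c)\mathbf 1\big)-(s-c)\ge y^*(v)-s+c=v'_{L-1}+c.$$
So the next order is at least $c$, as are the new stock on hand and pipeline entries. This proves the claim by induction.

Subtracting $c$ from every arrival and demand now gives a policy for $D$, started empty, with the same discounted cost. Multiply by $1-\beta$ and let $\beta\uparrow1$. ∎

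### 5.2. Proof of Lemma 3

By symmetry, take the plus sign. For $Z_t=E_t-at$, the inventory is $I_t=\sup_{s\le t}(Z_t-Z_s)$. If $s$ is in block $i$ and $t$ is in block $j$, then $t-s\ge(j-i-1)b$. Hence
$$I_t\le m_j+ab+\max_{i\le j}\Big(\sum_{l=i}^{j-1}e_l-\frac{(j-i)ab}2\Big)+\max_{i\le j}\Big(m_i-\frac{(j-i)ab}2\Big).$$
By Kingman's inequality, the first maximum has mean at most $v^2/(ab)$. The second has mean at most
$$K+\sum_{l\ge0}\mathbb E\Big(m_1-K-\frac{lab}2\Big)^+\le K+\mathbb Em_1+\frac{\mathbb E[((m_1-K)^+)^2]}{ab}.$$
Finally, $\mathbb ER_T=\mathbb EI_T-\mathbb EE_T+aT=aT+O(1)$, which contributes $pa$ to the cost. ∎

### 5.3. Proof of Corollary 1

(a) Along a subsequence with $\theta\to0$, apply Theorem 1. Along a subsequence with $\theta\to\infty$, we have $\mathrm{OPT}/(\sigma\sqrt n)\to\infty$. This follows from (5), because $\mathrm{OPT}$ is nondecreasing in $p$ and $N(\theta)\to\infty$. Theorem 2 then gives $\mathrm{BS}/\mathrm{OPT}\to1$. Along a subsequence with a limit in $(0,\infty)$, apply Theorem 4.

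(b) If $D$ is unbounded, (3) gives $\mathrm{OPT}\to\infty$, and Theorem 2 applies because $\rho<\infty$. If $D$ has finite essential supremum $d$, the minimum over $\bar y$ of the right side of (3) tends to $n(d-\mu)$. This is the cost of the base-stock policy with level $nd$. ∎

### 5.4. Proof of Corollary 2

Theorems 1 and 2, together with (5), give a value of $M$ that depends only on $\varepsilon$ and settles the case $\theta\notin[1/M,M]$.

For $\theta\in[1/M,M]$, take an optimal policy for the coin instance. We may take its orders to be at most $2k$. The second conversion in Section 3.4 turns it into a control with delay $k'=k-o(k)$. With unit variance and penalty $\theta k$, this control costs at most $\sqrt k\,(\Psi(\theta)+o(1))$ as $k\to\infty$, uniformly in $\theta$.

Let $b$ be the block length used in Section 3.4 for the given instance. Stretch time by $\lambda=(n+b)/k'$ and space by $\sigma\sqrt\lambda$. The result is a control with delay $n+b$. Since $\theta n/\lambda\le\theta k$, its cost with penalty $\theta n$ is at most $\sigma\sqrt\lambda$ times the previous cost.

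The first conversion in Section 3.4 turns this control into a policy, at an additional cost of $o(\sqrt n)$. For fixed $k$, its arrivals are $\mu+O(n^{-1/2})$, so they are nonnegative for large $n$. Deleting the first $L$ arrivals can only lower inventory, and adds a bounded amount to total lost sales. The policy can therefore be started empty.

Choose $k$ large and then let $n\to\infty$. Theorem 3 and the bound $\Psi(\theta)\ge\Psi(1/M)>0$ give the factor $1+\varepsilon$. ∎

## References

Bijvank, M., I. F. A. Vis. 2011. Lost-sales inventory theory: A review. *Eur. J. Oper. Res.* 215.

Goldberg, D. A., D. A. Katz-Rogozhnikov, Y. Lu, M. Sharma, M. S. Squillante. 2016. Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Math. Oper. Res.* 41.

Goldberg, D. A., M. I. Reiman, Q. Wang. 2021. A survey of recent progress in the asymptotic analysis of inventory systems. *Prod. Oper. Management* 30.

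Huh, W. T., G. Janakiraman, J. A. Muckstadt, P. Rusmevichientong. 2009. Asymptotic optimality of order-up-to policies in lost sales inventory systems. *Management Sci.* 55.

Huh, W. T., G. Janakiraman, M. Nagarajan. 2011. Average cost single-stage inventory models: An analysis using a vanishing discount approach. *Oper. Res.* 59.

Janakiraman, G., R. O. Roundy. 2004. Lost-sales problems with stochastic lead times: Convexity results for base-stock policies. *Oper. Res.* 52.

Janakiraman, G., S. Seshadri, J. G. Shanthikumar. 2007. A comparison of the optimal costs of two canonical inventory systems. *Oper. Res.* 55.

Johansen, S. G., A. Thorstenson. 2008. Pure and restricted base-stock policies for the lost-sales inventory system with periodic review and constant lead times. *15th International Symposium on Inventories*.

Karlin, S., H. Scarf. 1958. Inventory models of the Arrow-Harris-Marschak type with time lag. In *Studies in the Mathematical Theory of Inventory and Production*. Stanford University Press.

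Kingman, J. F. C. 1962. Some inequalities for the queue GI/G/1. *Biometrika* 49.

Levi, R., G. Janakiraman, M. Nagarajan. 2008. A 2-approximation algorithm for stochastic inventory control models with lost sales. *Math. Oper. Res.* 33.

Moradi, P., J. Arts, M. Drent. 2025. Asymptotic optimality of projected inventory level policies for lost sales inventory systems with large leadtime and penalty cost. arXiv:2504.10132.

Morton, T. E. 1969. Bounds on the solution of the lagged optimal inventory equation with no demand backlogging and proportional costs. *SIAM Rev.* 11.

Reiman, M. I. 2004. A new and simple policy for the continuous review lost sales inventory model. Working paper, Bell Labs.

Rio, E. 2009. Upper bounds for minimal distances in the central limit theorem. *Ann. Inst. H. Poincaré Probab. Statist.* 45.

Samuel-Cahn, E. 1984. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12.

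Tong, W., Y. Xu. 2026. Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

van Jaarsveld, W., J. Arts. 2024. Projected inventory-level policies for lost sales inventory systems: Asymptotic optimality in two regimes. *Oper. Res.* 72. arXiv:2101.07519.

Xin, L. 2021. Understanding the performance of capped base-stock policies in lost-sales inventory models. *Oper. Res.* 69.

Xin, L. 2022. 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models. *Oper. Res.* 70.

Xin, L. 2026. Preprint on a 7/3 guarantee for capped base-stock policies, as reported in Tong and Xu (2026).

Xin, L., D. A. Goldberg. 2016. Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Oper. Res.* 64. arXiv:1409.1499.

Xu, Z., J. Zhang, R. Q. Zhang. 2019. Instantaneous control of Brownian motion with a positive lead time. *Math. Oper. Res.* 44. arXiv:1608.01526.

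Zipkin, P. 2008. On the structure of lost-sales inventory models. *Oper. Res.* 56.
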